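# The sharp Sobolev threshold for the stability of Diophantine magnetic fields in compressible non-resistive MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the compressible viscous MHD system without magnetic diffusion on $\mathbb T^d$, near a constant magnetic field that is Diophantine with exponent $r$. Wu and Zhai proved global stability in $H^N$ for $N\ge 4r+7$, and Jiu, Liu and Xie lowered this to $N>3r+3$. We prove global stability, with optimal decay rates, for every $N>r+1$. We also show that in three dimensions the threshold $r+1$ cannot be lowered. For almost every background field on $\mathbb T^3$, all $H^N$-small perturbations relax to the equilibrium if and only if $N>3$.

## 1. Introduction

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\ge2$, with normalized measure. We consider

$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
\rho(u_t+u\cdot\nabla u)-Lu+\nabla P(\rho)=B\cdot\nabla B-\tfrac12\nabla|B|^2,\\
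B_t+u\cdot\nabla B=B\cdot\nabla u-B\operatorname{div}u,\qquad \operatorname{div}B=0.
\end{cases}\tag{1.1}
$$

Here $L=\mu\Delta+(\lambda+\mu)\nabla\operatorname{div}$ with $\mu_*:=\min(\mu,\lambda+2\mu)>0$, and $P$ is smooth with $P'>0$. After rescaling, the mean density is $1$ and $P'(1)=1$.

Fix $n\in\mathbb R^d$ and write $\partial_n=n\cdot\nabla$ and $U=(a,u,b)=(\rho-1,u,B-n)$. We call a datum $U_0$ *admissible* if

$$\operatorname{div}b_0=0,\qquad \int a_0=0,\qquad \int b_0=0,\qquad \int(1+a_0)u_0=0 .$$

These conditions are preserved in time. The Diophantine condition is

$$|n\cdot k|\ge c_0|k|^{-r}\quad\text{for all }k\in\mathbb Z^d\setminus\{0\}.\tag{$D_r$}$$

It forces $r\ge d-1$. Almost every $n$ satisfies it for all $r>d-1$.

### Previous results

Under $(D_r)$, global existence and decay for small admissible data in $H^N$ were known in the following ranges.

| Authors | System | Regularity |
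|---|---|---|
| Chen–Zhang–Zhou [3] | incompressible, $d=3$ | $N\ge4r+7$ |
| Wu–Zhai [16] | (1.1), $d=3$ | $N\ge 4r+7$ |
| Xie–Jiu–Liu [17] | incompressible | $N>3r+3$ |
| Jiu–Liu–Xie [6] | (1.1) | $N>3r+3$ |
| Bie–Fang–Zhou [2] | incompressible | integer $N>2r+3+d/2$ |

To our knowledge, [6] is the best previous result for (1.1). It gives the decay rate in (1.2) below for $r+1\le s\le N$. For almost every $n\in\mathbb R^3$ it requires $N>9$, whereas [16] requires $N>15$. Two recent papers treat different settings: [10] takes $n=e_3$ under a reflection symmetry, and [13] studies the non-isentropic system without heat conduction.

### New results

**Theorem 1.** *Let $d\ge2$, let $n$ satisfy $(D_r)$, and let $N>r+1$ be real. There are $\varepsilon_0,C>0$ such that every admissible $U_0$ with $\varepsilon:=\|U_0\|_{H^N}\le\varepsilon_0$ generates a unique global solution $U\in C([0,\infty);H^N)$ with $u\in L^2(0,\infty;H^{N+1})$. Moreover,*

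$$\|U(t)\|_{H^s}\le C\varepsilon(1+t)^{-\frac{N-s}{2(r+1)}}\qquad(0\le s\le N),\tag{1.2}$$

$$\|u(t)\|_{H^1}\le C\varepsilon(1+t)^{-\frac12-\frac{N}{2(r+1)}},\tag{1.3}$$

$$\int_0^\infty\|\nabla u\|_{L^\infty}\,dt\le C\varepsilon.\tag{1.4}$$

Say that $n$ is *$H^N$-attracting* if every smooth admissible datum that is small enough in $H^N$ generates a global solution with $\|U(t)\|_{L^1}\to0$. This is much weaker than the conclusion of Theorem 1, yet it can fail below the threshold.

**Theorem 2.** *Let $d=3$.*

1. *For almost every $n\in\mathbb R^3$, the field $n$ is $H^N$-attracting if and only if $N>3$.*
2. *For every $r\ge2$ and every $N<r+1$, some $n$ satisfying $(D_r)$ is not $H^N$-attracting.*

The estimates (1.2) and (1.4) are also sharp for each individual $n$.

**Proposition 3.** *Let $d=3$, $n\in\mathbb R^3$ and $N>5/2$.*

1. *If (1.4) holds for all small admissible data, then $|n\cdot k|\ge c|k|^{1-N}$ for all $k\in\mathbb Z^3$ with $n\cdot k\ne0$.*
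2. *Let $r>0$ and suppose $|n\cdot k|\le C|k|^{-r}$ for infinitely many $k$. If $\|U(t)\|_{H^s}\le\psi(t)\|U_0\|_{H^N}$ for all small admissible data, then $\limsup_{t\to\infty}t^{\frac{N-s}{2(r+1)}}\psi(t)>0$.*

Theorems 1 and 2 also hold for the incompressible system; see Section 8.

### Method

The main task is to prove (1.4). We combine three ingredients.

* A Diophantine inequality of Agmon type, $\|\nabla u\|_{L^\infty}^2\lesssim\|u\|_{H^{N+1}}\|\partial_nu\|_{L^2}$. It rests on Rüssmann's observation [14] that small divisors are well separated from one another.
* An energy inequality that involves no sup norm of $\nabla a$ or $\nabla b$. It uses a Kawashima-type cross term [7], as in [3, 16, 6]. For the incompressible system, the reduction to (1.4) appears in [2].
* An $L^2$ estimate for the time-differentiated momentum equation, in the spirit of Hoff [4]. It gains a full power of $t$ for $\|\partial_nu\|_{L^2}^2$.

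For Theorem 2 we create a thin tube of closed magnetic lines. The idea that frozen-in field lines obstruct relaxation is classical; see Moffatt [11].

## 2. Preliminaries

Let $\Lambda=(1-\Delta)^{1/2}$. We write $\|\cdot\|_s$ and $\langle\cdot,\cdot\rangle_s$ for the norm and inner product of $H^s$, and omit the index when $s=0$. The Wiener norm is $|f|_A=\sum_k|\hat f(k)|\ge\|f\|_{L^\infty}$.

### Small divisors

**Lemma 4.** *Assume $(D_r)$, and let $\sigma>r$ and $s\in\mathbb R$. For $f$ with mean zero,*

$$\|f\|_{s-r}\lesssim\|\partial_nf\|_s,\qquad |f|_A\lesssim\|\partial_nf\|_\sigma,\tag{2.1}$$

$$|f|_A^2\lesssim\|f\|_\sigma\|\partial_nf\|,\qquad|\nabla f|_A^2\lesssim\|f\|_{\sigma+2}\|\partial_nf\|.\tag{2.2}$$

*Proof.* The first inequality is immediate from $(D_r)$.

For $j\ge0$ let $S_j=\{k:2^j\le|k|<2^{j+1}\}$, and let $f_j$ be the part of $f$ with frequencies in $S_j$. Apply $(D_r)$ to differences of frequencies. It shows that the numbers $n\cdot k$, $k\in S_j\cup\{0\}$, are at mutual distance at least $\gamma_j=c_02^{-(j+2)r}$. Hence, for $\tau>0$,

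$$\sum_{k\in S_j}\frac1{(n\cdot k)^2}\lesssim\gamma_j^{-2},\qquad 
\sum_{k\in S_j}\frac1{\tau^2+(n\cdot k)^2}\le2\sum_{m\ge1}\frac1{\tau^2+m^2\gamma_j^2}\le\frac{\pi}{\tau\gamma_j}.$$

By Cauchy–Schwarz, the first bound gives $|f_j|_A\lesssim2^{j(r-\sigma)}\|\partial_nf\|_\sigma$. Summing over $j$ proves (2.1).

The second bound gives
$$|f_j|_A^2\le\pi\gamma_j^{-1}\big(\tau\|f_j\|^2+\tau^{-1}\|\partial_nf_j\|^2\big).$$
Optimizing in $\tau$, we get $|f_j|_A^2\lesssim2^{jr}\|f_j\|\,\|\partial_nf_j\|$. Therefore
$$|f_j|_A^2\lesssim2^{j(r-\sigma)}\|f\|_\sigma\|\partial_nf\|,\qquad |\nabla f_j|_A^2\lesssim2^{j(r-\sigma)}\|f\|_{\sigma+2}\|\partial_nf\|.$$
Taking square roots and summing proves (2.2). ∎

### Calculus inequalities

For $s\ge0$ we use two standard estimates [1]:
$$\|fg\|_s\lesssim\|f\|_{L^\infty}\|g\|_s+\|g\|_{L^\infty}\|f\|_s,\qquad \|\Phi(f)\|_s\lesssim\|f\|_s.$$
The second holds when $|f|\le\frac12$ and $\Phi$ is smooth on $[-\frac12,\frac12]$ with $\Phi(0)=0$. If $N>d/2+1$, multiplication by an $H^N$ function is bounded on $H^{N-1}$ and on $H^{-1}$.

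We also need, for $s\ge0$,
$$\|[\Lambda^s,u\cdot\nabla]z\|\lesssim|\nabla u|_A\|z\|_s+|z|_A\|u\|_{s+1}.\tag{2.3}$$
To see this, let $j$ and $l$ be the frequencies of $u$ and $z$. The symbol is bounded by $|\langle j+l\rangle^s-\langle l\rangle^s|\,|l|$. This is $\lesssim|j|\langle l\rangle^s$ if $|j|\le|l|/2$, and $\lesssim\langle j\rangle^{s+1}$ otherwise. Young's inequality $\ell^1*\ell^2\subset\ell^2$ gives (2.3).

### Reformulation

Put $z=(a,b)$ and $w=\rho u$. Define a first-order operator $M$ and its $L^2$ adjoint by
$$Mu=(-\operatorname{div}u,\ \partial_nu-n\operatorname{div}u),\qquad M^*z=\nabla(a+n\cdot b)-\partial_nb.$$
Since $\operatorname{div}b=0$, the two terms of $M^*z$ are orthogonal in every $H^s$. Hence
$$\|\partial_nu\|\lesssim\|Mu\|,\qquad\|\partial_nz\|_s\lesssim\|M^*z\|_s.\tag{2.4}$$

System (1.1) becomes
$$z_t=Mu+f,\qquad w_t-Lu+M^*z=\operatorname{div}g,\tag{2.5}$$
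where
$$f=-u\cdot\nabla z+(-a\operatorname{div}u,\ b\cdot\nabla u-b\operatorname{div}u),$$
$$g=g_0-\rho u\otimes u,\qquad g_0=b\otimes b-\big(\tfrac12|b|^2+P(1+a)-P(1)-a\big)I.$$
Because $\operatorname{div}b=0$, the term $f$ is the divergence of an expression bilinear in $(u,z)$. The term $g$ is a smooth function of $U$ vanishing to second order at $0$.

The momentum equation can also be written as
$$u_t-Lu+M^*z=h,\qquad h=-u\cdot\nabla u-\frac a\rho(Lu-M^*z)+\frac1\rho\operatorname{div}g_0.\tag{2.6}$$

By admissibility, the mean of $u$ is $\bar u=-\int a(u-\bar u)$. So, when $|a|\le\frac12$ and $s\ge0$,
$$|\bar u|\le\|u-\bar u\|,\qquad\|u\|_{s+1}\lesssim\|\nabla u\|_s,\qquad|u|_A\lesssim|u-\bar u|_A.\tag{2.7}$$

### Local theory

By a solution we always mean one with $\rho>0$, $U\in C_tH^N$ and $u\in L^2_{t,\mathrm{loc}}H^{N+1}$ for some $N>d/2+1$.

We use the standard local theory of hyperbolic–parabolic systems [7, 15]: for $N>d/2+1$, all sufficiently small data in $H^N$ generate unique solutions on a common time interval. One obtains them by iterating the transport equation for $z$ and the parabolic equation (2.6), with contraction in $L^2$. In particular, a solution continues as long as $\|U\|_N$ stays small. The top-order energy identity for $z$ is justified by Friedrichs' commutator lemma.

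In Theorem 1 we have $N>r+1\ge d\ge d/2+1$, so this theory applies. Note also that $N>2$.

## 3. The first energy inequality

In Sections 3 and 4, $n$ is arbitrary and $N>d/2+1$. We consider a solution on $[0,T]$ with admissible data and
$$\sup_{[0,T]}\|U\|_N\le\delta,\tag{3.1}$$
where $\delta$ is a small constant. No constant depends on $T$. Set
$$E_s=\|U\|_s^2,\qquad D_s=\|u\|_{s+1}^2+\|M^*z\|_{s-1}^2.$$

**Lemma 5.** *For $s\in\{0,N\}$ there is a functional $\mathcal E_s\approx E_s$ such that*
$$\mathcal E_s'+cD_s\le C\big(|\nabla u|_A+|U|_A^2\big)\mathcal E_s.\tag{3.2}$$

*Proof.* The divergence form of $f$ and the product estimate give
$$\|f\|_{s-1}+\|g_0\|_s\lesssim|U|_AE_s^{1/2}.$$
Multiplication by $H^N$ functions is bounded on $H^{s-1}$, so (2.6) gives
$$\|h\|_{s-1}\lesssim\delta D_s^{1/2}+|U|_AE_s^{1/2}.$$
For the transport term in $f$ we use (2.3) and the identity $\langle u\cdot\nabla\Lambda^sz,\Lambda^sz\rangle=-\frac12\int\operatorname{div}u\,|\Lambda^sz|^2$. For the other terms we use the product estimate. This yields
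$$|\langle f,z\rangle_s|\lesssim|\nabla u|_AE_s+|U|_AE_s^{1/2}D_s^{1/2}.$$

In the $H^s$ energy identity the terms containing $M$ and $M^*$ cancel. By (2.7),
$$\tfrac12E_s'+c\|u\|_{s+1}^2\le|\langle f,z\rangle_s|+\|h\|_{s-1}\|u\|_{s+1}.$$
Next,
$$
\begin{aligned}
\frac d{dt}\langle u,M^*z\rangle_{s-1}&=\langle Lu-M^*z+h,M^*z\rangle_{s-1}+\langle Mu,Mu+f\rangle_{s-1}\\
&\le-\tfrac12\|M^*z\|_{s-1}^2+C\big(\|u\|_{s+1}^2+\|h\|_{s-1}^2+\|f\|_{s-1}^2\big).
\end{aligned}
$$

Put $\mathcal E_s=E_s+c_1\langle u,M^*z\rangle_{s-1}$, with $c_1>0$ small and independent of $\delta$. Then $\mathcal E_s\approx E_s$ and
$$\mathcal E_s'+cD_s\lesssim\delta D_s+|U|_AE_s^{1/2}D_s^{1/2}+\big(|\nabla u|_A+|U|_A^2\big)E_s.$$
Young's inequality and the smallness of $\delta$ give (3.2). ∎

## 4. The second energy inequality

Set
$$G=\|Mu\|^2+\|w_t\|^2,\qquad\Theta=\big(|\nabla u|_A^2E_0+|u|_A^2E_1\big)^{1/2}.$$

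**Lemma 6.** *There is a functional $F$ such that*
$$\|u\|_1^2\lesssim F\lesssim D_0+|U|_A^2E_0,\qquad F'+\tfrac12G\le C\Theta^2.\tag{4.1}$$

*Proof.* Differentiating the momentum equation in (2.5) in time gives
$$w_{tt}-Lu_t+M^*Mu=-M^*f+\operatorname{div}g_t.\tag{4.2}$$
Since $N>2$, we have $u_t,w_t\in C_tL^2\cap L^2_tH^1$ and $w_{tt}\in L^2_tH^{-1}$. This justifies the computations below.

Let $\eta=(au)_t$, so that $u_t=w_t-\eta$, and let $H=G^{1/2}+\Theta$. Clearly $\|f\|\lesssim\Theta$. From $z_t=Mu+f$ and $\rho u_t=w_t-a_tu$ we get $\|U_t\|\lesssim H$. Pointwise, $|\eta|+|g_t|\lesssim|U||U_t|$. Therefore
$$\|f\|\lesssim\Theta,\qquad\|\eta\|+\|g_t\|\lesssim\delta H,\qquad|\langle g_t,\nabla u\rangle|\lesssim|\nabla u|_A\|U\|\,\|U_t\|\lesssim\Theta H.\tag{4.3}$$

Testing (4.2) with $u$ gives
$$\frac d{dt}\Big(\langle w_t,u\rangle-\tfrac12\langle Lu,u\rangle\Big)+\|Mu\|^2-\|w_t\|^2=-\langle w_t,\eta\rangle-\langle f,Mu\rangle-\langle g_t,\nabla u\rangle.\tag{4.4}$$

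Let $R=(-\Delta)^{-1}$, extended by zero on constants. Testing (4.2) with $Rw_t$ gives
$$
\begin{aligned}
&\frac12\frac d{dt}\Big(\langle w_t,Rw_t\rangle+\langle Mu,RMu\rangle\Big)-\langle Lw_t,Rw_t\rangle\\
&\qquad=-\langle\eta,LRw_t\rangle-\langle Mu,MR\eta\rangle-\langle f,MRw_t\rangle-\langle g_t,\nabla Rw_t\rangle.
\end{aligned}\tag{4.5}
$$

Since $w_t$ has mean zero, $-\langle Lw_t,Rw_t\rangle\ge\mu_*\|w_t\|^2$. The operators $LR$, $MR$ and $\nabla R$ are bounded on $L^2$. By (4.3), the right sides of (4.4) and (4.5) are therefore $O(\delta H^2+\Theta H)$.

Define
$$F=\langle w_t,u\rangle-\tfrac12\langle Lu,u\rangle+\mu_*^{-1}\big(\langle w_t,Rw_t\rangle+\langle Mu,RMu\rangle\big).$$
Adding $2/\mu_*$ times (4.5) to (4.4) gives $F'+G\le C(\delta H^2+\Theta H)$. For small $\delta$ this implies the differential inequality in (4.1).

The lower bound for $F$ follows from (2.7), from $-\langle Lu,u\rangle\ge\mu_*\|\nabla u\|^2$, and from
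$$|\langle w_t,u\rangle|\le\tfrac{\mu_*}4\|\nabla u\|^2+\mu_*^{-1}\langle w_t,Rw_t\rangle.$$
For the upper bound, $F\lesssim\|u\|_1^2+\|w_t\|_{-1}^2$. By (2.5), $\|w_t\|_{-1}^2\lesssim D_0+\|g\|^2\lesssim D_0+|U|_A^2E_0$. ∎

## 5. Proof of Theorem 1

Let $\alpha=N/(r+1)>1$, and assume $0<\varepsilon\le1$. We apply Lemma 4 with $\sigma=N-1>r$. Suppose that (3.1) holds on $[0,T]$ and that
$$\int_0^T|\nabla u|_A\,dt\le1.\tag{5.1}$$

**Step 1: the top norm.** By (2.1), (2.4) and Sobolev embedding for $u$, we have $|U|_A^2\lesssim D_N$. In (3.2) with $s=N$, the term $|U|_A^2\mathcal E_N\lesssim\delta^2D_N$ can thus be absorbed. Grönwall's inequality and (5.1) give
$$\sup_{[0,T]}E_N+\int_0^T\big(D_N+|U|_A^2\big)\,dt\lesssim\varepsilon^2.\tag{5.2}$$

**Step 2: decay of the lower norms.** With the constant $C$ from (3.2), let
$$y(t)=\mathcal E_0(t)\exp\Big(-C\int_0^t\big(|\nabla u|_A+|U|_A^2\big)\Big).$$
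By (5.1) and (5.2), $y\approx E_0$ and $y'+cD_0\le0$.

By (2.1) and (2.4), $\|U\|_{-r-1}^2\lesssim D_0$. Interpolating $L^2$ between $H^{-r-1}$ and $H^N$ gives
$$E_0^{1+1/\alpha}\lesssim D_0E_N^{1/\alpha}\lesssim\varepsilon^{2/\alpha}D_0.$$
Thus $y'+c\varepsilon^{-2/\alpha}y^{1+1/\alpha}\le0$, and so $y\lesssim\varepsilon^2(1+t)^{-\alpha}$. We also have $\int_t^TD_0\lesssim y(t)$.

Hölder's inequality gives $E_s\le E_0^{1-s/N}E_N^{s/N}$ and $D_s\le D_0^{1-s/N}D_N^{s/N}$. We conclude that
$$E_s(t)+\int_t^TD_s\lesssim\varepsilon^2(1+t)^{-\frac{N-s}{r+1}}\qquad(0\le s\le N).\tag{5.3}$$

**Step 3: one more power of $t$.** By (2.2), (2.4) and (2.7),
$$|\nabla u|_A^2\lesssim D_N^{1/2}G^{1/2},\qquad|u|_A^2\lesssim D_{N-2}^{1/2}G^{1/2}.\tag{5.4}$$
Insert these bounds into (4.1) and use Young's inequality:
$$F'+\tfrac14G\le C\big(D_NE_0^2+D_{N-2}E_1^2\big).\tag{5.5}$$
Since $\frac2{r+1}+\frac{2(N-1)}{r+1}=2\alpha$, (5.3) gives
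$$\int_t^T\big(D_NE_0^2+D_{N-2}E_1^2\big)\lesssim\varepsilon^6(1+t)^{-2\alpha}\le\varepsilon^2(1+t)^{-1-\alpha}.$$

By (4.1), (5.2) and (5.3), $\int_t^TF\lesssim\varepsilon^2(1+t)^{-\alpha}$. So for $1\le t\le T$ there is $t_0\in[t/2,t]$ with $F(t_0)\lesssim\varepsilon^2t^{-1-\alpha}$. For $t<1$ take $t_0=0$, where $F(0)\lesssim\varepsilon^2$. Integrating (5.5) from $t_0$, and using $F\ge0$, we obtain
$$F(t)+\int_t^TG\lesssim\varepsilon^2(1+t)^{-1-\alpha}.\tag{5.6}$$

**Step 4: closing the argument.** For $j\ge0$ let $I_j=[2^j,2^{j+1}]\cap[0,T]$. By (5.4), Hölder's inequality, (5.2) and (5.6),
$$\int_{I_j}|\nabla u|_A\lesssim2^{j/2}\Big(\int_{I_j}D_N\Big)^{1/4}\Big(\int_{I_j}G\Big)^{1/4}\lesssim\varepsilon\,2^{-j(\alpha-1)/4}.$$
This is summable because $\alpha>1$. Times $t\le1$ contribute $O(\varepsilon)$ by (5.2). Hence
$$\sup_{[0,T]}\|U\|_N+\int_0^T|\nabla u|_A\,dt\le C\varepsilon.$$

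For small $\varepsilon_0$ this strictly improves both (3.1) and (5.1). By continuity and the local theory, the solution is global and all the estimates hold for every $T$. The last display gives (1.4), (5.3) gives (1.2), and (5.6) with (4.1) gives (1.3). ∎

## 6. Proof of Theorem 2

Let $X(t,y)$ be the flow of $u$, and let $J=\det\nabla X$. The equations for $\rho$ and $B$ give Cauchy's formulas
$$J\rho(t,X)=\rho_0,\qquad JB(t,X)=(B_0\cdot\nabla)X.\tag{6.1}$$

Let $d=3$ and $p\in\mathbb Z^3\setminus\{0\}$. Put
$$Q=|p|,\qquad v=n-\frac{(n\cdot p)\,p}{Q^2},\qquad\kappa=\min\{|k|:k\in\mathbb Z^3\setminus\{0\},\ k\cdot p=0\}.$$
The vectors $e_i\times p$ show that $\kappa\le Q$. If $k$ attains the minimum, then
$$|n\cdot k|=|v\cdot k|\le|v|\kappa.\tag{6.2}$$
In particular, $v\neq0$ when $n$ is Diophantine.

**Lemma 7.** *If $v\ne0$, there is a smooth admissible datum $(0,0,b_0)$ with*
$$\|b_0\|_N\le C_N|v|\,Q^{N-1/2}\kappa^{1-N}\qquad(N\ge0)\tag{6.3}$$
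*whose solution satisfies $\inf_t\|b(t)-a(t)n\|_{L^1}>0$. The infimum is over the whole lifespan.*

*Proof.* Let $\ell=\kappa/Q\le1$, and consider the lines $\mathbb Rp+2\pi m$, $m\in\mathbb Z^3$. The distance between two of them is $2\pi|(m-m')\times p|/Q$. Since $(m-m')\times p$ is an integer vector orthogonal to $p$, distinct lines are at least $2\pi\ell$ apart.

The tubes of radius $\ell$ around these lines are therefore disjoint. They project to a single tube in $\mathbb T^3$, of volume $\lesssim Q\ell^2$. In this tube, let $x_\perp\in p^\perp$ be the displacement from the axis.

Fix a smooth radial cutoff $\chi$, supported in the open unit disc and equal to $1$ on the disc of radius $\frac12$. Set
$$b_0=-\operatorname{curl}\big(\chi(x_\perp/\ell)\,v\times x_\perp\big),$$
extended by zero outside the tube. This field is smooth, divergence free and of mean zero. It satisfies $|\nabla^jb_0|\lesssim|v|\ell^{-j}$, so $\|b_0\|_j\lesssim|v|Q^{1/2}\ell^{1-j}$ for integers $j\ge0$. Interpolation gives (6.3).

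Since $\operatorname{curl}(v\times x_\perp)=2v-v=v$, we have $B_0=n-v$ where $|x_\perp|<\ell/2$. This vector is parallel to $p$. Choose a nonzero smooth function $\varphi_0(x_\perp)$ supported in that region, with $0\le\varphi_0\le1$. Then $\operatorname{div}(\varphi_0B_0)=0$.

Define $\varphi$ by $\varphi(t,X)=\varphi_0$. By (6.1), and because $X-y$ is periodic,
$$\int\varphi B\,dx=\int\varphi_0B_0\,dy+\int\varphi_0B_0\cdot\nabla(X-y)\,dy=(n-v)\int\varphi_0.$$
Also $\int\varphi\rho\,dx=\int\varphi_0$. Since $B-\rho n=b-an$, at all times we have
$$\|b-an\|_{L^1}\ge\Big|\int\varphi\,(B-\rho n)\,dx\Big|=|v|\int\varphi_0>0.\qquad∎$$

To show that a Diophantine $n$ is not $H^N$-attracting, it now suffices to find a sequence of vectors $p$ along which the right side of (6.3) tends to zero.

**Proof of part 1.** Within a fixed ball, the set $\{n:|n\cdot k|<\tau\}$ has measure $\lesssim\tau/|k|$. By the Borel–Cantelli lemma, almost every $n$ satisfies
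$$|n\cdot k|\ge c(n)\,|k|^{-2}\big(\log(2+|k|)\big)^{-11/10}\qquad(k\ne0).\tag{6.4}$$
Such an $n$ satisfies $(D_r)$ for every $r>2$. By Theorem 1 it is $H^N$-attracting for every $N>3$.

For the converse, write $n=n_3(\theta_1,\theta_2,1)$. Since $\sum1/(q\log q)=\infty$, Khintchine's theorem [8] shows that for almost every $\theta$ the system
$$|q\theta_i-p_i|\le(q\log q)^{-1/2},\qquad i=1,2,$$
has integer solutions with $q$ arbitrarily large. For $p=(p_1,p_2,q)$ we have $Q\approx q$ and
$$|v|\le|n-n_3p/q|\lesssim Q^{-3/2}(\log Q)^{-1/2}.$$
By (6.2), (6.4) and $\kappa\le Q$,
$$\kappa^3\gtrsim|v|^{-1}(\log Q)^{-11/10}\gtrsim Q^{3/2}(\log Q)^{-3/5}.$$
Hence (6.3) gives
$$\|b_0\|_3\lesssim|v|\,Q^{5/2}\kappa^{-2}\lesssim(\log Q)^{-\frac12+\frac25}\longrightarrow0.$$
So almost every $n$ fails to be $H^N$-attracting for all $N\le3$. ∎

**Proof of part 2.** We may assume $N\ge1$. If $r=2$, put $\omega=2$. If $r>2$, choose $\omega\in(2,r)$ with $N<\omega+1$. We claim that there is $n=(\theta_1,\theta_2,1)$ such that:

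* $n$ satisfies $(D_r)$, and $(D_{r'})$ for every $r'>\omega$;
* for each $\nu<(\omega-1)/2$, the system $|q\theta_i-p_i|\le q^{-\nu}$, $i=1,2$, has integer solutions with $q$ arbitrarily large.

For $r=2$, take $\theta=(2^{1/3},2^{2/3})$. Then $(D_2)$ holds because the field norm of $n\cdot k$ is a nonzero integer. The second property follows from Dirichlet's theorem.

For $r>2$, we use Jarník's theorem that Khintchine's transference inequalities are optimal ([5]; see also [9]). For every $\omega\ge2$ it provides $\theta$, with $1,\theta_1,\theta_2$ rationally independent, whose exponent of approximation by linear forms is $\omega$ and whose exponent of simultaneous approximation is $(\omega-1)/2$. This gives both properties.

For $0<\nu<(\omega-1)/2$ and the corresponding vectors $p=(p_1,p_2,q)$, we have $|v|\lesssim Q^{-1-\nu}$. By (6.2), $\kappa^{r'+1}\gtrsim|v|^{-1}$. So (6.3) gives
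$$\|b_0\|_N\lesssim Q^{\,N-\frac12-(1+\nu)\frac{N+r'}{r'+1}}.$$
As $r'\downarrow\omega$ and $\nu\uparrow(\omega-1)/2$, the exponent tends to $(N-1-\omega)/2<0$. Fix $r'$ and $\nu$ for which it is negative, and let $Q\to\infty$. ∎

## 7. Proof of Proposition 3

Fix $k\ne0$ and a unit vector $e$ orthogonal to $k$ and $n$, and put $\xi=n\cdot k$. The linear system $z_t=Mu$, $u_t-Lu+M^*z=0$ has the solution
$$V=\big(0,\ \zeta(t)\,e\sin(k\cdot x),\ \beta(t)\,e\cos(k\cdot x)\big),$$
where
$$\beta'=\xi\zeta,\qquad\zeta'+\mu|k|^2\zeta=-\xi\beta,\qquad\beta(0)=1,\quad\zeta(0)=0.$$

Let $U^\tau$ solve (1.1) with datum $\tau V(0)$, and fix $T$. Lemma 5 does not use $(D_r)$. It shows that for small $\tau$ the solution exists on $[0,T]$ with $\|U^\tau\|_N=O(\tau)$. Hence $\|f\|+\|h\|=O(\tau^2)$. The $L^2$ estimate for the linear system then gives $U^\tau/\tau\to V$ in $C([0,T];L^2)$. So the assumed bounds pass to the Fourier coefficients of $V$.

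For part 1, this yields $|k|\int_0^\infty|\zeta|\,dt\lesssim|k|^N$. If $\xi\ne0$, then $\beta(t)\to0$, because $\beta''+\mu|k|^2\beta'+\xi^2\beta=0$. Therefore
$$1\le|\xi|\int_0^\infty|\zeta|\,dt\lesssim|\xi|\,|k|^{N-1}.$$

For part 2, $\beta^2+\zeta^2$ is nonincreasing, so $|\beta|\le1$. It follows that $|\zeta|\le|\xi|/(\mu|k|^2)$ and $|\beta'|\le\xi^2/(\mu|k|^2)$. If $|\xi|\le C|k|^{-r}$, then $\beta(t_k)\ge\frac12$ at $t_k=c|k|^{2r+2}$. Thus
$$\psi(t_k)\gtrsim|k|^{s-N}\approx t_k^{-\frac{N-s}{2(r+1)}}.\qquad∎$$

## 8. Consequences and remarks

**The incompressible system.** For $\rho\equiv1$ and $\operatorname{div}u=0$, take $z=b$, $w=u$, $L=\mu\Delta$ and $M=-M^*=\partial_n$. Apply the Leray projector to $h$ and to $\operatorname{div}g$. The projector is bounded on every $H^s$, and it drops out of (4.4) and (4.5) because the test functions are divergence free. The data of Lemma 7 have $\rho_0=1$ and $u_0=0$. Hence the proofs of Theorems 1 and 2 apply without further change. This improves the non-resistive results of [2, 3, 17] to the sharp range $N>r+1$.

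**Relation to KAM theory.** In the setting of Theorem 1, (1.4) and (2.7) show that $X(t)$ converges in $C^1$ to a diffeomorphism $X_\infty$ with $\|X_\infty-\mathrm{id}\|_{C^1}\lesssim\varepsilon$. Letting $t\to\infty$ in (6.1) gives
$$(B_0/\rho_0)\cdot\nabla X_\infty=n.$$
So the MHD evolution constructs a conjugacy between $B_0/\rho_0$ and the constant field $n$. The order $r+1$ is the same as in Pöschel's KAM theorem for vector fields on the torus [12].

**What remains open.** Theorem 2 rules out relaxation to the constant state. It does not decide whether the solutions in Lemma 7 exist globally. The endpoint $N=3$ is settled for almost every $n\in\mathbb R^3$, but we do not determine the exact set of attracting exponents for every individual $n$.
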